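\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Lev}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Dom}{Dom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Generic failure of global regularity for the Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

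\begin{abstract}
We show that global regularity of the Bergman projection (Condition R) is
exceptional among smoothly bounded domains in $\C^n$, $n\ge2$. There are two
main results:
\begin{enumerate}[i)]
\item on a set of domains that is open in the $C^1$ topology and dense in the
$C^{1,\alpha}$ topology for every $\alpha<1$, the Bergman and Szeg\H o
projections are irregular, whatever smooth weight is used; and
\item a pseudoconvex domain has a $C^2$ neighborhood throughout which Condition
R holds if and only if it is strictly pseudoconvex.
\end{enumerate}
The proofs combine a spectral obstruction to regularity with a corrugation of
the boundary.
\end{abstract}

\maketitle

\section{Introduction}
In this paper, we show that global regularity fails on the generic smoothly
bounded domain $\Om\subset\C^n$, $n\ge2$. Recall that $\Om$ satisfies
\emph{Condition R} if its Bergman projection $P$ maps $C^\infty(\bar\Om)$ to
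itself. On pseudoconvex domains, Condition R follows from global regularity of
the $\dbar$-Neumann operator (see \cite{BoSt90} for the exact relationship).
Unlike the latter, it makes sense on every domain, and it is the form of
regularity used to extend holomorphic mappings to the boundary
\cite{BeLi80,Bel81}.

Many sufficient conditions are known. For pseudoconvex domains they include
compactness estimates \cite{KoNi65,Cat84}, plurisubharmonic defining functions
\cite{BoSt91}, and the unifying condition of Straube \cite{Str08}, which Khanh
and Raich \cite{KhRa24} carried over to complex manifolds. Condition R fails on
the worm domains \cite{Bar92,Chr96}. Even so, irregularity is an unstable
phenomenon in the pseudoconvex theory, in two ways. Every smoothly bounded
pseudoconvex domain is a $C^\infty$ limit of strictly pseudoconvex, hence
regular, domains \cite{DiFo77}. Moreover, any finite amount of regularity can be
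recovered by inserting a smooth weight \cite{Koh73}.

Without pseudoconvexity, Condition R is known for domains with transverse
symmetries \cite{Bar82} and for complete Hartogs domains in $\C^2$
\cite{BoSt89}; see the survey \cite{BoSt99}. The basic negative result is due to
Barrett.

\begin{theorem}[Barrett \cite{Bar84}]\label{thm:Barrett}
For every $q>2$ there is a smoothly bounded Hartogs domain $\Om\subset\C^2$ whose
Bergman projection does not map $C_0^\infty(\Om)$ into $L^q(\Om)$.
\end{theorem}

This example and the related one in \cite{BaFo86} use a circle symmetry and an
exact tangency between the boundary and a complex line. They do not tell us what
happens on a typical domain.

Our first aim is to answer that question. By a \emph{smooth measure} we mean
either $e^{-\varphi}dV$ on $\Om$ or $e^{-\varphi}dS$ on $b\Om$, where
$\varphi\in C^\infty(\bar\Om)$ is real. For such a measure $\mu$, let $K_\mu$ be
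the corresponding Bergman or Szeg\H o kernel.

\begin{theorem}\label{thm:main1}
Let $n\ge2$. In the space of all smoothly bounded domains in $\C^n$ there is a
set $\mathcal N$ that is open in the $C^1$ topology, is dense in the
$C^{1,\alpha}$ topology for every $\alpha<1$, and has the following property.
For each $\Om\in\mathcal N$ there is an integer $k$ such that, for every smooth
measure $\mu$,
\[
K_\mu(\cdot,p)\notin C^k(\bar\Om)
\]
for all $p$ outside a proper analytic subset of $\Om$. In particular, the domains
that satisfy Condition R are nowhere dense in each of these topologies, and so
are the domains whose Szeg\H o projection preserves $C^\infty(b\Om)$.
\end{theorem}

The topologies are defined in Section \ref{sec:prelims}. Since $\mathcal N$ is
open and $k$ does not depend on $\mu$, neither a small perturbation nor a smooth
weight repairs a generic domain. The density cannot be improved to $C^2$,
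because strict pseudoconvexity is a $C^2$-open condition.

\begin{corollary}\label{cor:algebraic}
Let $n\ge2$ and $\alpha<1$. Every smoothly bounded domain in $\C^n$ is a
$C^{1,\alpha}$ limit of domains that have nonsingular real algebraic boundary and
fail Condition R.
\end{corollary}

These domains are of finite type \cite{DiFo78}, and those that approximate the
ball are strictly starshaped. Edigarian \cite{Edi26} recently proved that proper
holomorphic maps between bounded real analytic domains extend past the boundary.
Thus mappings are regular on a dense class of domains where the Bergman
projection is not.

Our second aim is to describe what survives in the $C^2$ topology near a
pseudoconvex domain.

\begin{theorem}\label{thm:main2}
Let $\Om\subset\C^n$, $n\ge2$, be a smoothly bounded pseudoconvex domain.
Condition R holds for all smoothly bounded domains in some $C^2$ neighborhood of
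$\Om$ if and only if $\Om$ is strictly pseudoconvex. If $\Om$ is not strictly
pseudoconvex, then each $C^2$ neighborhood of $\Om$ contains a nonempty
$C^2$-open set of domains that fail Condition R.
\end{theorem}

The second alternative applies, for instance, to the convex domain
$\{|z_1|^2+|z_2|^4<1\}$.

\begin{remark}
The irregular domains in both theorems are necessarily not pseudoconvex, since
they fill open sets. We do not address the problem of characterizing global
regularity within the pseudoconvex class.
\end{remark}

Both theorems come from one obstruction. Suppose that a holomorphic differential
operator $D$ has a symbol with positive real part at those boundary points across
which holomorphic functions do not extend. Then $D$ satisfies a G\aa rding
inequality on holomorphic functions, and smoothness of the kernel forces
$D+\lambda$ to have a compact right inverse for large $\lambda$. This is
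impossible if $D$ raises the order of vanishing at an interior point. To obtain
positivity, we corrugate the boundary. The slope of the corrugation cancels the
argument of the symbol, except along narrow concave creases, across which
holomorphic functions extend.

Several ingredients have a history. The integration by parts in Section
\ref{sec:derivatives} is in the spirit of Bell \cite{Bel81}, and is an elementary
counterpart of the Toeplitz calculus of Boutet de Monvel \cite{BdM79}. Christ
\cite{Chr96} used an \emph{a priori} estimate to disprove global regularity.
Corrugations go back to Nash \cite{Nas54}, and Lemma \ref{lem:net} is a simple
analog of Thurston's jiggling lemma \cite{Thu74}.

Section \ref{sec:prelims} fixes the definitions, and Section
\ref{sec:derivatives} establishes the obstruction. Theorem \ref{thm:main1} and
Corollary \ref{cor:algebraic} are proved in Section \ref{sec:proof1}, and Theorem
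\ref{thm:main2} in Section \ref{sec:proof2}. The final section contains a
localization principle for Condition R that is needed for Theorem
\ref{thm:main2}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Perturbations of domains}
From now on $n\ge2$, and all domains are bounded with $C^\infty$ boundary. A basic
$C^r$ neighborhood of $\Om$ consists of the domains whose boundary is the normal
graph over $b\Om$ of a smooth function of small $C^r$ norm. Equivalently, these
domains have defining functions that are $C^r$-close to a given defining function
$\rho$ of $\Om$ on a fixed collar of $b\Om$. The $C^{1,\alpha}$ topology is
defined in the same way. We say that $\rho_j\to\rho$ \emph{tamely} if
$\rho_j\to\rho$ in $C^1$ and the $\rho_j$ are bounded in $C^2$. By interpolation,
the corresponding domains then converge in $C^{1,\alpha}$ for every $\alpha<1$.

We write $\la z,w\ra=\sum z_j\bar w_j$ and $\p_j=\p/\p z_j$, and we identify
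$L\in\C^n$ with $\sum L_j\p_j$. For a real function $\rho$, set
\[
\nabla\rho=\Big(\frac{\p\rho}{\p\bar z_1},\dots,\frac{\p\rho}{\p\bar z_n}\Big),
\qquad
\Lev\rho(L)=\sum_{i,j}\frac{\p^2\rho}{\p z_i\p\bar z_j}L_i\bar L_j .
\]
Thus $L\rho=\la L,\nabla\rho\ra$. The Levi form is the restriction of $\Lev\rho$
to the complex tangent space $\{L:L\rho=0\}$.

\subsection{Sobolev spaces of holomorphic functions}
Let $A^k(\Om)$ be the space of holomorphic functions in $C^k(\bar\Om)$. Given a
smooth measure $\mu$, set
\[
(f,g)=\int f\bar g\,d\mu,\qquad
\|f\|_j^2=\sum_{|\alpha|\le j}(\p^\alpha f,\p^\alpha f).
\]
For $k$ fixed and $0\le j\le k$, let $H^j$ be the completion of $A^k(\Om)$ in
$\|\cdot\|_j$. By the mean value property or the Poisson formula, $H^j$ is a space
of holomorphic functions, and convergence in $H^0$ implies uniform convergence on
compact subsets of $\Om$. By Rellich's theorem, on $\Om$ or on $b\Om$, the
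inclusion $H^j\subset H^{j-1}$ is compact. Consequently, for every $\eps>0$,
\begin{equation}\label{eqn:interp}
\|f\|_{j-1}\le\eps\|f\|_j+C_\eps\|f\|_0 .
\end{equation}

The kernel $K_\mu$ is the reproducing kernel of the Bergman space, or of the
classical Hardy space, with the inner product $(\cdot,\cdot)$. In particular,
\begin{equation}\label{eqn:reproducing}
\big(f,K_\mu(\cdot,p)\big)=f(p),\qquad f\in A^0(\Om).
\end{equation}
The function $K_\mu(\cdot,p)$ is the projection of a smooth function, namely
$e^\varphi$ times a radial bump centered at $p$, or $e^\varphi$ times the Poisson
kernel. So it lies in $C^\infty(\bar\Om)$ whenever the projection preserves
smoothness.

\subsection{The Levi form and the essential boundary}

\begin{definition}
A point $x\in b\Om$ is \emph{removable} if there are an open set $V\ni x$, a
compact set $F$, and a $C^1$-open neighborhood $\mathcal U$ of $\Om$ with the
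following property. Each $\Om'\in\mathcal U$ contains $F$, and each holomorphic
function $f$ on $\Om'$ agrees on $V\cap\Om'$ with a holomorphic function on $V$
that is bounded by $\sup_F|f|$. The points that are not removable form the
\emph{essential boundary} $b_e\Om$.
\end{definition}

\begin{lemma}\label{lem:essential}
\begin{enumerate}[(i)]
\item The set $b_e\Om$ is compact. Any neighborhood of $b_e\Om$ contains
$b_e\Om'$ for all $\Om'$ sufficiently $C^1$-close to $\Om$.
\item The Levi form is positive semidefinite at each point of $b_e\Om$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V$ and $\mathcal U$ are as in the definition and $\Om'\in\mathcal U$, then
every point of $V\cap b\Om'$ is removable for $\Om'$. Finitely many such sets $V$
cover the part of $b\Om$ outside an open neighborhood of $b_e\Om$. This gives (i).

Part (ii) is Levi's extension theorem, with attention to stability. Suppose that
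the Levi form has a negative eigenvalue at $x$. There are holomorphic coordinates
$(w,u,u')\in\C\times\C\times\C^{n-2}$ centered at $x$, and $r>0$, such that
$\p\rho/\p\Rre w>0$ on the closed polydisc of radius $r$ and $\rho(0,u,0)<0$ for
$0<|u|\le r$. Choose $c>0$ small, and then $c'>0$ small. The compact set
\[
F=\big\{|\Imm w|\le c',\ |u'|\le c'\big\}\cap
\Big(\{|\Rre w|\le2c,\ |u|=r\}\cup\{\Rre w=-c,\ |u|\le r\}\Big)
\]
lies in $\Om$. Put $V=\{|\Rre w|<2c,\ |\Imm w|<c',\ |u|<r,\ |u'|<c'\}$. If $\Om'$
is $C^1$-close to $\Om$, then $F\subset\Om'$, and $\Om'$ has a defining function
that increases with $\Rre w$ on $V$. Hence $V\cap\Om'$ is connected. The Cauchy
integral of $f$ over $|u|=r$ is holomorphic on $V$. It equals $f$ near
$\{\Rre w=-c\}$, and therefore on all of $V\cap\Om'$. It is bounded by
$\sup_F|f|$ by the maximum principle in $u$.
\end{proof}

\section{Controlling Derivatives with Holomorphic Operators}
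\label{sec:derivatives}

Fix a domain $\Om$, a defining function $\rho$, a smooth measure $\mu$, and an
even integer $k=2m\ge2$. Write $\xi=(\p_1\rho,\dots,\p_n\rho)$. A \emph{form of
order $d\le k$} is an expression
\[
B(f,g)=\sum_{|\alpha|+|\beta|\le d}(\phi_{\alpha\beta}\,\p^\alpha f,\p^\beta g),
\qquad f,g\in A^k(\Om),
\]
with $\phi_{\alpha\beta}\in C^\infty(\bar\Om)$. Its \emph{symbol} is the function
$\sum_{|\alpha|+|\beta|=d}\phi_{\alpha\beta}\,\xi^\alpha\bar\xi^\beta$ on $b\Om$.

\begin{lemma}\label{lem:calculus}
A form $B$ of order $k$ satisfies $|B(f,g)|\le C\|f\|_m\|g\|_m$. If its symbol
vanishes, then $|B(f,g)|\le C\|f\|_m\|g\|_{m-1}$.
\end{lemma}

\begin{proof}
If $Z$ is a smooth complex vector field on $\bar\Om$ that is tangent to $b\Om$,
then $\int Zh\,d\mu=-\int(\operatorname{div}_\mu Z)h\,d\mu$, for either kind of
measure. Fix a smooth $(1,0)$ field $X=\sum X_l\p_l$ with $X\rho=1$ on $b\Om$. For
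$\phi\in C^\infty(\bar\Om)$, the field $Z=\phi(\p_j-\xi_j\bar X)$ is tangential.
Taking $h=f\bar g$ with $f,g\in A^1(\Om)$, we obtain the first of the identities
\begin{equation}\label{eqn:transfer}
\begin{split}
(\phi\,\p_jf,g)&=(\phi\,\xi_jf,Xg)+(\phi_1f,g),\\
(\phi f,\p_jg)&=(\phi\,\bar\xi_jXf,g)+(\phi_2f,g),
\end{split}
\end{equation}
where $\phi_1$ and $\phi_2$ are smooth. The second follows by conjugation. If
$\phi=0$ on $b\Om$, then $\phi\,\p/\p\bar z_j$ is tangential, and so
\begin{equation}\label{eqn:vanishing}
(\phi f,\p_jg)=(\phi_3f,g).
\end{equation}

Apply \eqref{eqn:transfer} to derivatives of $f$ and $g$. In a form of order $d$,
we may then distribute the $d$ derivatives between $f$ and $g$ as we like, at the
cost of a form of order $d-1$. By induction, forms of order $k$ satisfy the first
estimate of the lemma, and forms of order $k-1$ satisfy the second.

Now consider a term $(\phi\,\p^\alpha f,\p^\beta g)$ with $|\alpha|+|\beta|=k$.
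Move all derivatives from $g$ to $f$, and then move all $k$ derivatives from $f$
to $g$. Modulo forms of order $k-1$, the result is
\[
\sum_{l_1,\dots,l_k}\big(\tilde\phi\,\bar X_{l_1}\cdots\bar X_{l_k}f,\,
\p_{l_1}\cdots\p_{l_k}g\big),\qquad
\tilde\phi=\phi\,\xi^\alpha\bar\xi^\beta(X\rho)^{|\beta|}.
\]
Summing over the terms, $B$ takes the same shape, with $\tilde\phi$ equal to the
symbol on $b\Om$. If the symbol vanishes, then \eqref{eqn:vanishing} shows that
$B$ equals a form of order $k-1$.
\end{proof}

\begin{definition}\label{def:obstruction}
Let $D=\sum_{|\alpha|\le k}a_\alpha\p^\alpha$ have entire coefficients and even
order $k\ge2$, and put $\sigma_D=\sum_{|\alpha|=k}a_\alpha\xi^\alpha$. We say that
$D$ \emph{obstructs} $\Om$ if the following hold.
\begin{enumerate}[(a)]
\item $\Rre\sigma_D>0$ on $b_e\Om$.
\item For some $o\in\Om$, there is an infinite dimensional space of functionals
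$\tau(f)=\sum c_\alpha\p^\alpha f(o)$, given by finite sums, each of which
satisfies $\tau\circ D^i=0$ for some $i$.
\end{enumerate}
\end{definition}

Condition (a) does not depend on the choice of $\rho$. By Lemma
\ref{lem:essential}(i), \emph{the domains obstructed by a given $D$ form a
$C^1$-open set.}

\begin{lemma}\label{lem:Garding}
If $D$ satisfies \emph{(a)}, then there are $c,\lambda>0$ such that
\[
\Rre\big((D+\lambda)f,f\big)\ge c\|f\|_m^2,\qquad f\in A^k(\Om).
\]
\end{lemma}

\begin{proof}
Choose $\phi\in C^\infty(\bar\Om)$ equal to $\sigma_D/|\xi|^k$ on $b\Om$. Let $J$
range over the ordered $m$-tuples of indices, and write
$\p_J=\p_{j_1}\cdots\p_{j_m}$. The forms $(Df,g)$ and $\sum_J(\phi\,\p_Jf,\p_Jg)$
have the same symbol. By Lemma \ref{lem:calculus},
\[
\Rre(Df,f)\ge\sum_J\int\Rre\phi\,|\p_Jf|^2\,d\mu-C\|f\|_m\|f\|_{m-1}.
\]
Take $c'>0$ with $\Rre\phi>c'$ on $b_e\Om$. The compact set
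$\{\Rre\phi\le c'\}\subset\bar\Om$ consists of interior points and removable
points. On this set, Cauchy's estimates give $|\p_Jf|\le C\|f\|_0$. Hence
\[
\Rre(Df,f)\ge c'\|f\|_m^2-C\|f\|_m\|f\|_{m-1},
\]
and \eqref{eqn:interp} completes the proof.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Suppose that an operator $D$ of order $k$ obstructs $\Om$. Then, for every smooth
measure $\mu$, the set $S=\{p\in\Om:K_\mu(\cdot,p)\in C^k(\bar\Om)\}$ lies in the
zero set of a holomorphic function on $\Om$ that is not identically zero.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:calculus} and \ref{lem:Garding}, the form $((D+\lambda)f,g)$
extends to a bounded coercive form $Q$ on $H^m$. By the Lax--Milgram theorem there
is a bounded operator $G:H^0\to H^m$ such that
\[
Q(Gh,g)=(h,g),\qquad h\in H^0,\ g\in H^m.
\]
As an operator on $H^0$, $G$ is compact.

Let $p\in S$ and $g=K_\mu(\cdot,p)\in A^k(\Om)$. By \eqref{eqn:reproducing},
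$Q(f,g)=((D+\lambda)f)(p)$ for $f\in A^k(\Om)$, and so by continuity for all
$f\in H^m$. Likewise $(h,g)=h(p)$ for all $h\in H^0$. Thus the holomorphic
function $(D+\lambda)Gh-h$ vanishes on $S$. It remains to show that it is not
identically zero for some $h$.

Suppose instead that $(D+\lambda)Gh=h$ for all $h\in H^0$. Let $\mathcal T$ be the
space of all functionals as in (b). It is an infinite dimensional subspace of the
dual of $H^0$, because $H^0$ contains the polynomials. The map
$\tau\mapsto\tau\circ D$ sends $\mathcal T$ to itself and is locally nilpotent.
Hence $\tau\mapsto\tau\circ(D+\lambda)$ is a bijection of $\mathcal T$, and by our
assumption its inverse is the transpose $G'$. It follows that each element of
$\mathcal T$ is annihilated by a power of $G'-\lambda^{-1}$. But the generalized
eigenspace of a compact operator at a nonzero eigenvalue is finite dimensional.
This is a contradiction.
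\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}

\subsection{Three auxiliary constructions}
We first need nets on a hypersurface in which neighboring points do not differ in
the complex normal direction.

\begin{lemma}\label{lem:net}
Let $M\subset\C^n$ be a compact smooth real hypersurface, and let $\pi_a$ be the
orthogonal projection onto its complex tangent space at $a$. There is $c_0>0$ such
that, for all small $\delta>0$, some finite set $\mathcal A\subset M$ has the
following properties:
\begin{enumerate}[(i)]
\item each point of $M$ is within $2\delta$ of $\mathcal A$;
\item $|a-b|\ge\delta$ for distinct $a,b\in\mathcal A$;
\item $|\pi_a(a-b)|\ge c_0\delta$ for distinct $a,b\in\mathcal A$ with
$|a-b|\le10\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be maximal subject to (ii) and (iii). Suppose that $x\in M$ is
farther than $2\delta$ from $\mathcal A$. Any $y\in M\cap B(x,\delta)$ can be
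added without violating (ii). If adding $y$ violates (iii), then, for small
$\delta$, we have $|\pi_a(y-a)|\le2c_0\delta$ for some
$a\in\mathcal A\cap B(x,11\delta)$. By (ii), the number of such $a$ is bounded in
terms of $n$. Each of them excludes a subset of $M\cap B(x,\delta)$ of area at
most $Cc_0^{2n-2}\delta^{2n-1}$. Since $n\ge2$, these subsets cannot cover
$M\cap B(x,\delta)$ if $c_0$ is small. This contradicts maximality.
\end{proof}

Next, given finitely many smooth real functions $\rho_a$ and $\eta>0$, consider
the regularized minimum and its weights,
\begin{equation}\label{eqn:softmin}
\rho=-\eta\log\sum_ae^{-\rho_a/\eta},\qquad
w_a=\frac{e^{-\rho_a/\eta}}{\sum_be^{-\rho_b/\eta}}.
\end{equation}
Then $\nabla\rho=\sum w_a\nabla\rho_a$ and
\[
\Lev\rho(L)=\sum_aw_a\Lev\rho_a(L)-\frac1\eta\sum_aw_a|L\rho_a-L\rho|^2,
\]
and the analogous formula holds for the real Hessian. In particular, if
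$w_a\ge w_b$, then
\begin{equation}\label{eqn:crease}
\Lev\rho(L)\le\sum_cw_c\Lev\rho_c(L)-\frac{w_b}{2\eta}\,|L\rho_a-L\rho_b|^2 .
\end{equation}

Finally, we construct the profile of the corrugation.

\begin{lemma}\label{lem:profile}
There are $c_1>0$ and a smooth function $\psi(\theta,s)\ge0$ on $\R^2$ that is
$2\pi$-periodic in each variable, is even in $s$, vanishes for $\theta$ near $0$,
and satisfies
\begin{equation}\label{eqn:profile}
\psi_{ss}\le-c_1\quad\text{wherever}\quad\cos(\theta-\psi_\theta)\le\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be smooth, with $h=0$ on $(-\infty,-1]$, $h'>0$ on $(-1,1)$, and
$h(x)+h(-x)=1$. For $0<l<1$, define $p$ by $p(0)=0$ and
\[
p'(\theta)=\theta-2\pi h\Big(\frac{\theta-\pi}{l}\Big),\qquad0\le\theta\le2\pi.
\]
Since $p'(2\pi-\theta)=-p'(\theta)$, the function $p$ extends to a smooth, even,
$2\pi$-periodic function. We have $p\ge0$, $|p'|\le2\pi$, and $p=\theta^2/2$ for
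$|\theta|\le2$. For $0<\eps<1/4$, set
\[
\psi^0=p(\vartheta)+2\eps(1+\cos2s),\qquad\vartheta=\theta+\eps\cos s.
\]
If $\cos(\theta-\psi^0_\theta)\le1/2$, then $\vartheta-p'(\vartheta)$ has distance
at least $\pi/3-\eps>1/2$ from $2\pi\mathbb Z$. The corresponding value of $h$
then lies in $[\frac1{4\pi},1-\frac1{4\pi}]$, so $p''(\vartheta)\le1-c/l$, where
$c>0$ depends only on $h$. Given $\eps$, choose $l$ so that $\eps(1-c/l)\le-16$.
At such a point,
\[
\psi^0_{ss}=\eps^2p''(\vartheta)\sin^2s-\eps p'(\vartheta)\cos s-8\eps\cos2s
\le\eps\big[(\eps p''(\vartheta)+16)\sin^2s+2\pi-8\big]\le-\eps .
\]

Let $\psi$ be the product of $\psi^0$ with a periodic cutoff in $\theta$ that is
$0$ for $|\theta|\le\sqrt\eps$, is $1$ for $2\sqrt\eps\le|\theta|\le\pi$, and has
derivative $O(\eps^{-1/2})$. For $|\theta|\le2\sqrt\eps$ we have $\psi^0=O(\eps)$
and $\psi^0_\theta=O(\sqrt\eps)$, uniformly in $l$. So
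$\cos(\theta-\psi_\theta)>1/2$ there if $\eps$ is small, and \eqref{eqn:profile}
holds with $c_1=\eps$.
\end{proof}

\subsection{Construction of an obstructing operator}

\begin{proposition}\label{prop:dense}
Let $\alpha<1$. Every $C^{1,\alpha}$ neighborhood of a domain $\Om$ contains a
domain that is obstructed by some operator.
\end{proposition}

\begin{proof}
We may assume that $0\in\Om$. We make three successive perturbations, each taken
from a tamely convergent family. Call a boundary point $z$ \emph{good} if there is
$Y\in\C^n$ with
\[
Y\rho(z)=1\qquad\text{and}\qquad\Rre\la Y,z\ra>0.
\]
Since $z\ne0$, the point $z$ fails to be good exactly when
$\nabla\rho(z)=\zeta z$ with $\Rre\zeta\le0$.

\medskip
\noindent\textbf{Step 1: Making every point of the essential boundary good.}
We approximate $b\Om$ by the boundary of a union of small balls, each with a
shallow dent.

Fix a small $\eps>0$, and let $M\subset\Om$ be the parallel hypersurface at
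distance $\eps$ from $b\Om$. We work on the collar of points $z$ within $\eps/2$
of $b\Om$, and write $x=x(z)$ for the point of $M$ nearest to $z$. Then
$|z-x|^2-\eps^2$ is a defining function of $\Om$. As $\eps$ is small, $M$ and the
collar stay away from $0$, and
\begin{equation}\label{eqn:reach}
\tfrac12|a-x|^2\le|z-a|^2-|z-x|^2\le\tfrac32|a-x|^2,\qquad a\in M.
\end{equation}
Let $R$ be a bound for $|z|$ on the collar, and put $\kappa=\eps/(4R)$. Fix a
smooth, compactly supported function $\gamma$ on $[0,\infty)$ with
$\gamma'\ge\gamma'(0)=-1-\kappa$.

Let $\mathcal A\subset M$ be given by Lemma \ref{lem:net}, and put
$\eta=\delta^2/N$. We will choose $N$ large and then let $\delta\to0$. The
constants in this step do not depend on $N$ or $\delta$. For $a\in\mathcal A$, let
$z'_a$ be the component of $z$ orthogonal to $a$, and set
\[
\rho_a(z)=|z-a|^2-\eps^2+\eta\,\gamma\big(|z'_a|^2/\eta\big).
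\]
The last term is $O(\eta)$, its gradient is $O(\sqrt\eta)$, and its Hessian is
$O(1)$. Define $\rho$ and $w_a$ by \eqref{eqn:softmin}.

By \eqref{eqn:reach} and Lemma \ref{lem:net}(i),
\[
w_a\le e^{-(\rho_a-\min_b\rho_b)/\eta}
\le C\exp\Big(-N\Big(\frac{|a-x|^2}{2\delta^2}-6\Big)\Big).
\]
Call $a$ \emph{near} if $|a-x|\le5\delta$. By Lemma \ref{lem:net}(ii), the number
of near points is bounded, and
\begin{equation}\label{eqn:far}
\sum_{a\text{ not near}}w_a\,\frac{|a-x|^2}{\delta^2}\le Ce^{-N}.
\end{equation}
These bounds give $\rho=|z-x|^2-\eps^2+O(\delta^2)$ and
$\nabla\rho=z-x+O(\delta)$, and show that the Hessian of $\rho$ is $O(N)$. So, for
fixed $N$, the function $\rho$ converges tamely to $|z-x|^2-\eps^2$ as
$\delta\to0$.

Let $z$ be a point with $\rho(z)=0$ at which the Levi form of $\rho$ is positive
semidefinite. We claim that $z$ is good. Let $a$ have the largest weight at $z$.
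It is near, by \eqref{eqn:far}. The complex tangent space at $z$ differs by
$O(\delta)$ from that of $M$ at $a$. If $b\ne a$ is near, then
$\nabla\rho_a-\nabla\rho_b=b-a+O(\delta/\sqrt N)$. By Lemma \ref{lem:net}(iii),
some unit complex tangent vector $L$ at $z$ satisfies
$|L\rho_a-L\rho_b|\ge c_0\delta/2$. Then \eqref{eqn:crease} gives $w_b\le C/N$.
Together with \eqref{eqn:far}, this yields
\begin{equation}\label{eqn:single}
\sum_{b\ne a}w_b\le\frac CN,\qquad
\nabla\rho(z)=\nabla\rho_a(z)+O(\delta/N).
\end{equation}

Suppose that $\nabla\rho(z)=\zeta z$ with $\Rre\zeta\le0$. Since
$|\nabla\rho(z)|\ge\eps/2$, we have $|\zeta|\ge2\kappa$. Write $z'=z'_a$, and take
components orthogonal to $a$ in \eqref{eqn:single}:
\[
\big(1+\gamma'(|z'|^2/\eta)-\zeta\big)\,z'=O(\delta/N).
\]
The real number $1+\gamma'$ is at least $-\kappa$, so its distance from $\zeta$ is
at least $\kappa$. Hence $|z'|\le C\delta/N$ and $|z'|^2/\eta\le C/N$. A unit
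complex tangent vector $L$ is orthogonal to $z$, so its component $L'$ orthogonal
to $a$ has $|L'|^2=1-O(\delta^2)$. Therefore
\begin{align*}
\Lev\rho(L)\le\Lev\rho_a(L)+\frac CN
&=1+\gamma'|L'|^2+\frac{\gamma''}{\eta}|\la L',z'\ra|^2+\frac CN\\
&\le-\kappa+C\Big(\frac1N+\delta^2\Big)<0.
\end{align*}
This contradiction proves the claim. By Lemma \ref{lem:essential}(ii), we may
assume from now on that every point of $b_e\Om$ is good.

\medskip
\noindent\textbf{Step 2: Cutting the essential boundary into small pieces.}
Choose a new small $\delta$, fixed for the rest of the proof, and let
$\mathcal A\subset b\Om$ be given by Lemma \ref{lem:net}. Since $b_e\Om$ is compact
and consists of good points, we may take $\delta$ so small that for every
$b\in\mathcal A$ within $4\delta$ of $b_e\Om$ there is $Y_b\in\C^n$ with
\begin{equation}\label{eqn:Yb}
Y_b\rho\ne0,\qquad\Rre\frac{\la Y_b,b\ra}{Y_b\rho}>0,\qquad\la z,b\ra\ne0
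\qquad\text{on }\bar B(b,3\delta).
\end{equation}
For $b\in\mathcal A$, let $\ell_b(z)=2\la z,b\ra-|b|^2$. Since
$\Rre\ell_b=|z|^2-|z-b|^2$, the largest of the numbers $\Rre\ell_b(z)$ belong to
the points $b$ nearest to $z$. Set
\[
\rho_\eta=\rho-C_2\,\eta^2\log\sum_{b\in\mathcal A}e^{\Rre\ell_b/\eta}.
\]
For fixed $C_2$, we have $\rho_\eta\to\rho$ tamely as $\eta\to0$. Let $\Om_\eta$
be the corresponding domain.

Suppose that $z\in b\Om_\eta$ has two nearest points $a\ne b$ in $\mathcal A$. For
small $\eta$, both are within $3\delta$ of $z$. As $\delta$ is small, Lemma
\ref{lem:net}(iii) provides a unit complex tangent vector $L$ at $z$ with
$|\la L,a-b\ra|\ge c_0\delta/2$. Apply \eqref{eqn:crease} to the pluriharmonic
functions $-\Rre\ell_c$, $c\in\mathcal A$. Since $w_a=w_b\ge1/\#\mathcal A$, we
get
\[
\Lev\rho_\eta(L)\le\Lev\rho(L)-\frac{C_2\,c_0^2\delta^2}{8\,\#\mathcal A}.
\]
We fix $C_2$, independently of $\eta$, so that the right side is always negative.
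Such points $z$ are then removable.

Now fix $\eta$ so small that \eqref{eqn:Yb} holds for $\rho_\eta$ and that
$b_e\Om_\eta$ lies within $\delta$ of $b_e\Om$. The latter is possible by Lemma
\ref{lem:essential}(i). Rename $\Om_\eta$ and $\rho_\eta$ as $\Om$ and $\rho$.
Each point of $b_e\Om$ has a unique nearest point in $\mathcal A$. Hence $b_e\Om$
is a disjoint union of nonempty compact sets $F_b\subset\bar B(b,3\delta)$,
indexed by a subset $\mathcal B\subset\mathcal A$. On $F_b$ we have
\eqref{eqn:Yb}, and $\Rre\ell_b>\Rre\ell_a$ for all $a\ne b$.

For $b\in\mathcal B$, define the entire vector field
\[
X_b=\la z,b\ra^2e^{\Lambda\ell_b}\,Y_b .
\]
Near $F_b$, let $\Theta_b=\arg X_b\rho$, a smooth function with values in
$\R/2\pi\mathbb Z$. It is the sum of $\Lambda\Imm\ell_b$ and a function
independent of $\Lambda$, and $Y_b\Imm\ell_b=-i\la Y_b,b\ra$. So we can fix
$\Lambda$ so large that
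\begin{equation}\label{eqn:dominance}
q_b:=-\Imm\frac{Y_b\Theta_b}{Y_b\rho}>0
\qquad\text{and}\qquad
|X_a\rho|<\tfrac12|X_b\rho|\quad(a\in\mathcal B,\ a\ne b)
\end{equation}
on $F_b$. Choose pairwise disjoint open neighborhoods $U_b$ of the sets $F_b$ such
that $X_b\rho\ne0$ and \eqref{eqn:dominance} holds on $\bar U_b$.

\medskip
\noindent\textbf{Step 3: Corrugating the boundary.}
Choose $\chi_b\in C_0^\infty(U_b)$ equal to $1$ near $F_b$, and a nonzero complex
linear function $u_b$ with $Y_bu_b=0$. For $Q\ge1$ and even $k$, set
\[
\rho_k=\rho+\frac1{k^2}\sum_{b\in\mathcal B}\frac{\chi_b}{q_b}\,
\psi\big(k\Theta_b,\,kQ\Rre u_b\big),
\qquad
D_k=\sum_{b\in\mathcal B}X_b^k,
\]
where $\psi$ is given by Lemma \ref{lem:profile}. For fixed $Q$, we have
$\rho_k\to\rho$ tamely. Let $\Om_k$ be the corresponding domain. We show that
$D_k$ obstructs $\Om_k$ if first $Q$ and then $k$ is large.

Each $X_b$ vanishes to second order at $0$. So $D_k$ raises the order of vanishing
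at $0$, and every functional $\sum c_\alpha\p^\alpha|_0$ is annihilated by a power
of $D_k$. This is condition (b).

For condition (a), let $z\in b_e\Om_k$. By Lemma \ref{lem:essential}(i), if $k$ is
large, then $\chi_b=1$ near $z$ for some $b$. We drop the index $b$, put
$\theta=k\Theta(z)$, and evaluate the derivatives of $\psi$ at
$(\theta,kQ\Rre u(z))$. Because $Yu=0$ and $Y\rho\ne0$, there is a vector $L$ with
$L\rho_k(z)=0$ and $Lu=1$, bounded independently of $z$, $Q$ and large $k$. We
have
\[
\Lev\rho_k(L)=\Lev\rho(L)+\frac1q\Big(\psi_{\theta\theta}|L\Theta|^2
+Q\psi_{\theta s}\Rre L\Theta+\frac{Q^2}4\psi_{ss}\Big)+O(Q/k).
\]
Fix $Q$ so large that this is negative whenever $\psi_{ss}\le-c_1$. Since
$z\in b_e\Om_k$, Lemma \ref{lem:essential}(ii) and \eqref{eqn:profile} now show
that $\cos(\theta-\psi_\theta)>1/2$.

Using $Yu=0$ again, we find
\[
\frac{X\rho_k}{X\rho}=\frac{Y\rho_k}{Y\rho}
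=1+\frac{\psi_\theta}{kq}\,\frac{Y\Theta}{Y\rho}+O(k^{-2}).
\]
By the definition of $q$, it follows that
\[
\arg\,(X\rho_k)^k=\theta-\psi_\theta+O(1/k)\pmod{2\pi}.
\]
Hence $\Rre(X\rho_k)^k\ge\frac13|X\rho_k|^k$ for large $k$. The second inequality
in \eqref{eqn:dominance} persists for $\rho_k$, so at $z$
\[
\Rre\sigma_{D_k}=\Rre\sum_{a\in\mathcal B}(X_a\rho_k)^k
\ge\big(\tfrac13-2^{-k}\,\#\mathcal B\big)|X\rho_k|^k>0 .
\]
This is condition (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $\mathcal N$ be the set of domains that are obstructed by some operator. It is
$C^1$-open, as noted after Definition \ref{def:obstruction}. It is dense by
Proposition \ref{prop:dense}, and Theorem \ref{thm:obstruction} gives the
statement about the kernels.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:algebraic}]
Since $\mathcal N$ is open and dense, it suffices to approximate an arbitrary
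domain in $C^2$ by algebraic ones. Take a defining function on $\C^n$ that equals
$1$ for $|z|\ge R/2$, and approximate it in $C^2$ on $\{|z|\le2R\}$ by a real
polynomial $q$. For large $j$, the polynomial $q+(|z|/R)^{2j}$ is positive for
$|z|\ge R/2$ and is $C^2$-close to the defining function for $|z|\le R/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}
We construct obstructed perturbations of the ball that are $C^2$-small in all
complex directions but one. We then transplant them to a point where the Levi form
has a small eigenvalue.

\subsection{A perturbation of the ball}
Let $0\le\chi\le1$ be a smooth, compactly supported function of
$|z_1|^2,\dots,|z_n|^2$ that vanishes near $\{z_1=0\}$ and equals $1$ near the
circle $\{|z_1|=1,\ z_2=\dots=z_n=0\}$. Let $0\le\chi_0\le1$ be an even cutoff on
$\R$, equal to $1$ near $[-1,1]$ and supported in $(-2,2)$. With $\psi$ and $c_1$
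from Lemma \ref{lem:profile}, fix $Q$ such that $c_1Q^2\ge4$, and put
\[
\Psi(\theta,t)=\psi(\theta,Qt)\,\chi_0(t/S).
\]
Since $\Psi_t$ is bounded uniformly for $S\ge1$, we can fix $S$ so that
$|\Psi_t|\le S/2$. Define
\[
\beta_k=\frac2k\,\chi\,\Psi\big(\arg z_1,\sqrt k\,|z_2|\big),\qquad
\rho_k=|z|^2-1+\beta_k,\qquad\mathbb B_k=\{\rho_k<0\}.
\]
The functions $\beta_k$ are smooth, because $\Psi$ is even in $t$. They have the
following properties.
\begin{enumerate}[(P1)]
\item They are nonnegative and supported in a fixed compact set
$F_2\subset\{z_1\ne1\}$.
\item They vanish for $|z_2|\ge2S/\sqrt k$ and tend to $0$ in $C^1$. Their second
derivatives in the variables $z_2,\bar z_2$ are bounded, and all their other
second derivatives tend to $0$ uniformly.
\end{enumerate}

\begin{proposition}\label{prop:ball}
For large even $k$, the domain $\mathbb B_k$ is obstructed. Hence Condition R
fails throughout a $C^1$ neighborhood of $\mathbb B_k$.
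\end{proposition}

\begin{proof}
Let $E_j=z_j\p_j$ and $D=z_1E_1^k+C_3\sum_{j\ge2}E_j^k$. On the $z_1$-axis,
$Df=z_1E_1^kf$. So $D$ raises the order of vanishing at $0$ along that axis, and
the functionals $\p_1^i|_0$ give condition (b).

For $j\ge2$, the function $E_j\rho_k$ is real, so $(E_j\rho_k)^k\ge0$. By
compactness, condition (a) holds for large $C_3$, provided that
$\Rre\big(z_1(E_1\rho_k)^k\big)>0$ at each point of $b_e\mathbb B_k$ where
$E_2\rho_k=\dots=E_n\rho_k=0$. Consider such a point, and write $\theta=\arg z_1$
and $t=\sqrt k|z_2|$. We have
\[
E_j\rho_k=|z_j|^2\big(1+O(1/k)\big)\quad(j\ge3),\qquad
E_2\rho_k=\frac tk\Big(t\big(1+O(1/k)\big)+\chi\Psi_t\Big).
\]
Hence $z_j=0$ for $j\ge3$, $t<S$, and $|z_1|^2=1+O(1/k)$. It follows that both
cutoffs equal $1$ near the point, and that $t(t+\Psi_t)=0$. The vector $\p_2$ is
complex tangent, and
\[
\Lev\rho_k(\p_2)=1+\tfrac12\big(\Psi_{tt}+\Psi_t/t\big).
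\]
Here $\Psi_t/t=-1$ if $t>0$, and $\Psi_t/t$ stands for $\Psi_{tt}$ if $t=0$. If
$\cos(\theta-\Psi_\theta)\le1/2$, then $\Psi_{tt}\le-4$ by \eqref{eqn:profile},
and $\Lev\rho_k(\p_2)<0$. This contradicts Lemma \ref{lem:essential}(ii). Thus
$\cos(\theta-\Psi_\theta)>1/2$. Since $E_1\rho_k=|z_1|^2-i\Psi_\theta/k$,
\[
\arg\big(z_1(E_1\rho_k)^k\big)=\theta-\Psi_\theta+O(1/k),
\]
which gives the required positivity.
\end{proof}

\subsection{Transplanting the perturbation}
\begin{proof}[Proof of Theorem \ref{thm:main2}]
Strict pseudoconvexity is $C^2$-open and implies Condition R \cite{FoKo72}. So
assume that the Levi form of $\Om$ degenerates at some point. By \cite{DiFo77},
$\Om$ has a smooth defining function $\rho$ such that $-(-\rho)^\nu$ is strictly
plurisubharmonic on $\Om$ for some $\nu>0$. For small $\eps>0$, the function
$r=\rho+\eps$ defines a strictly pseudoconvex domain. This domain has a boundary
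point $p$ at which the smallest eigenvalue $\lambda$ of the Levi form of $r$ tends
to $0$ with $\eps$.

There are holomorphic coordinates $\zeta$ centered at $p$, with $d\zeta(p)$
unitary, and a smooth function $e>0$ such that
\[
r=e\Big(-\Rre\zeta_1+\sum_{j\ge2}\lambda_j|\zeta_j|^2\Big)+O(|\zeta|^3),
\qquad\lambda_j>0,\quad e(p)\lambda_2=\lambda.
\]
To see this, diagonalize the Levi form, and substitute
$\bar\zeta_1=2\Rre\zeta_1-\zeta_1$ in the remaining Hermitian terms of the Taylor
expansion. Then absorb the multiples of $\Rre\zeta_1$ into $e$ and the
pluriharmonic terms into $\zeta_1$. Cutting off the remainder in a small ball
changes $r$ by an arbitrarily small amount in $C^2$. So we may assume that the
remainder vanishes near $p$.

For $t>0$, define the Cayley map $\Phi$ by
\[
\Phi_1=\frac{\zeta_1-t^2}{\zeta_1+t^2},\qquad
\Phi_j=\frac{2t\sqrt{\lambda_j}\,\zeta_j}{\zeta_1+t^2}\quad(j\ge2).
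\]
Fix an open set $V_2$ with $F_2\subset V_2\Subset\{z_1\ne1\}$. The map $\Phi$ sends
a set $V_1$ biholomorphically onto $V_2$, and $V_1$ shrinks to $p$ as $t\to0$. For
small $t$ we have, on $V_1$,
\[
r=\omega\,(|\Phi|^2-1),\qquad\omega=\frac{e\,|\zeta_1+t^2|^2}{4t^2}.
\]
On $V_1\cap\{\Phi_2=0\}$ we also have
$\omega|d\Phi_2|^2=e\lambda_2|d\zeta_2|^2\le C\lambda$, with an absolute constant
$C$. Fix such a $t$, and put $r_k=r+\omega\,\beta_k\circ\Phi$, where the last term
is extended by zero. By (P2) and the chain rule,
\[
\limsup_{k\to\infty}\|r_k-r\|_{C^2}
\le C\sup_{V_1\cap\{\Phi_2=0\}}\omega|d\Phi_2|^2\le C'\lambda,
\]
with $C'$ independent of $\eps$ and $t$. So, for small $\eps$ and large even $k$,
the domain $\{r_k<0\}$ lies in a prescribed $C^2$ neighborhood of $\Om$.

Every domain $C^2$-close to $\{r_k<0\}$ has the form $\Om_1=\{r_k+g<0\}$, with
$g\in C_0^\infty(\C^n)$ small in $C^2$. Fix $\chi_2\in C_0^\infty(V_2)$ equal to
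$1$ on an open set $U_2\supset F_2$. Put $g_2=\chi_2\cdot(g/\omega)\circ\Phi^{-1}$
and
\[
W_1=\{r+g<0\},\qquad\Om_2=\{\rho_k+g_2<0\},\qquad W_2=\{|z|^2-1+g_2<0\}.
\]
If $g$ is small enough, then $W_1$ and $W_2$ are strictly pseudoconvex, and
$\Om_2$ fails Condition R by Proposition \ref{prop:ball}. By (P1), Theorem
\ref{thm:localization} below applies with $U_1=\Phi^{-1}(U_2)$ and
$F_1=\Phi^{-1}(F_2)$. Hence $\Om_1$ fails Condition R.
\end{proof}

\section{Localization of Condition R}
Suppose that a strictly pseudoconvex domain is altered inside a compact set. We
show that Condition R for the new domain depends only on a neighborhood of that
set.

We use two standard facts about a smoothly bounded strictly pseudoconvex domain
$W\subset\C^n$ \cite{KoNi65,FoKo72}.
\begin{enumerate}[(K1)]
\item Each $\dbar$-closed $(0,1)$-form with coefficients in $L^2(W)$, or in
$C^\infty(\bar W)$, equals $\dbar v$ for some $v$ in the same space. Consequently,
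each function orthogonal to the Bergman space equals $\dbar^*\alpha$ for some
$\dbar$-closed $\alpha\in\Dom(\dbar^*)$.
\item (Local regularity.) Let $V$ be open, let $g$ be a $(0,1)$-form that is smooth
on $V\cap\bar W$, and let $\alpha\in\Dom(\dbar)\cap\Dom(\dbar^*)$. Suppose that
$(\dbar\alpha,\dbar\beta)+(\dbar^*\alpha,\dbar^*\beta)=(g,\beta)$ for all
$\beta\in\Dom(\dbar)\cap\Dom(\dbar^*)$ with support in $V\cap\bar W$. Then $\alpha$
is smooth on $V\cap\bar W$.
\end{enumerate}

\begin{theorem}\label{thm:localization}
For $i=1,2$, let $\Om_i\subset W_i$ be smoothly bounded domains, with $W_i$
strictly pseudoconvex. Suppose that $W_i\setminus\Om_i\subset F_i\subset U_i$,
where $F_i$ is compact and $U_i\subset\C^n$ is open. Let $\Phi:U_1\to U_2$ be a
biholomorphism with $\Phi(F_1)=F_2$ and $\Phi(\Om_1\cap U_1)=\Om_2\cap U_2$. If
$\Om_1$ satisfies Condition R, then so does $\Om_2$.
\end{theorem}

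\begin{proof}
Let $P_i$ be the Bergman projection of $\Om_i$. Let $f\in C^\infty(\bar\Om_2)$ and
$u=P_2f$.

\medskip
\noindent\textbf{Step 1: $u$ is smooth on $\bar\Om_2\setminus F_2$.}
Extend $u-f$ by zero to a function $v\in L^2(W_2)$. It is orthogonal to the Bergman
space of $W_2$, so $v=\dbar^*\alpha$ with $\dbar\alpha=0$, by (K1). On
$W_2\setminus F_2$ we have $\dbar v=-\dbar f$. By (K2), $\alpha$ is smooth on
$\bar W_2\setminus F_2$. Hence so are $v$ and $u$.

\medskip
\noindent\textbf{Step 2: $u$ is smooth near $F_2$.}
Let $\chi\in C_0^\infty(U_2)$ be real and equal to $1$ near $F_2$. Let $h$ be
holomorphic and square integrable on $\Om_2\cap U_2$. The form $h\,\dbar\chi$
extends by zero to a $\dbar$-closed form on $W_2$. So it equals $\dbar h_0$ for
some $h_0\in L^2(W_2)$. The function $\chi h-h_0$ is holomorphic on $\Om_2$, and
therefore
\[
(u-f,\chi h)_{\Om_2}=(v,h_0)_{W_2}=(\alpha,h\,\dbar\chi)_{W_2}.
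\]
In other words, for all such $h$,
\begin{equation}\label{eqn:local}
(\chi u,h)_{\Om_2\cap U_2}=(\phi,h)_{\Om_2\cap U_2},\qquad
\phi=\chi f+\sum_j\alpha_j\,\p_j\chi .
\end{equation}
By Step 1, $\phi\in C^\infty(\bar\Om_2)$, and its support is a compact subset of
$U_2$.

The map $Tg=\det\Phi'\cdot g\circ\Phi$ is unitary from $L^2(\Om_2\cap U_2)$ onto
$L^2(\Om_1\cap U_1)$, and it preserves holomorphy in both directions. Extending by
zero, we obtain from \eqref{eqn:local} that $P_1T(\chi u)=P_1T\phi$. By Step 1,
the form $\dbar T(\chi u)$ extends by zero to a smooth $\dbar$-closed form on
$\bar W_1$. So it equals $\dbar v_1$ for some $v_1\in C^\infty(\bar W_1)$. Then
$T(\chi u)-v_1$ is holomorphic on $\Om_1$, and
\[
T(\chi u)-v_1=P_1\big(T(\chi u)-v_1\big)=P_1(T\phi-v_1).
\]
The right side lies in $C^\infty(\bar\Om_1)$, because $\Om_1$ satisfies Condition
R. Thus $\chi u\in C^\infty(\bar\Om_2)$, and with Step 1 this gives
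$u\in C^\infty(\bar\Om_2)$.
\end{proof}

\end{document}
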